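\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\dfn}[1]{\textbf{#1}}
\newcommand{\op}[1]{\mathtt{#1}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\NE}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}

\title{Non-Expansive Directions of Two-Dimensional Subshifts of Finite Type:\\ A Proof without Self-Reference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

A direction is expansive for a two-dimensional subshift when a wide enough strip in that direction determines the whole configuration. Guillon and Zinoviadis proved that the sets of non-expansive directions of subshifts of finite type (SFTs) are exactly the effectively closed sets of directions. We give a short, self-contained proof. It uses an infinite hierarchy of simulations, but no universal machine, no reversible Turing machine and no self-referential program. The same construction shows that SFTs with a single prescribed computable non-expansive direction can be aperiodic, have an undecidable emptiness problem, and occur in every effective Medvedev degree.

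\section{Historical overview}

A two-dimensional \dfn{subshift of finite type} (SFT) consists of the colourings of $\Z^2$ that avoid a finite list of finite patterns. It has been known since Berger \cite{berger} that such a list can force aperiodicity and computation. Boyle and Lind \cite{boylelind} attached a geometric invariant to every subshift $X$, its set $\NE(X)$ of \dfn{non-expansive directions}. They proved that this set is closed, that it is non-empty when $X$ is infinite, and that every closed set with at least two elements occurs. Hochman \cite{hochman} then realized every single direction. These constructions are not required to be of finite type, and Boyle \cite{boyle} asked what happens for SFTs. The answer, obtained jointly with Guillon, appears in the thesis of Zinoviadis \cite{zinoviadis}.

\begin{theorem}\label{t:main}
The sets $\NE(X)$, where $X$ is a 2D SFT, are exactly the effectively closed sets of directions. In particular, $\NE(X)=\{\ell\}$ holds for some 2D SFT $X$ if and only if $\ell$ is computable.
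\end{theorem}

We prove the realization part in the following stronger form.

\begin{theorem}\label{t:realize}
Let $E$ be an effectively closed set of directions and $Z\subseteq\{0,1\}^\N$ an effectively closed set. From algorithms for $E$ and $Z$ one can compute an aperiodic 2D SFT $X$ such that:
\begin{enumerate}
\item if $Z\neq\emptyset$, then $\NE(X)=E$;
\item if $Z=\emptyset$, then $X=\emptyset$;
\item if $E$ is a singleton, then $X$ is Medvedev equivalent to $Z$.
\end{enumerate}
\end{theorem}

An SFT with exactly one non-expansive direction is called \dfn{extremely expansive}. Theorem~\ref{t:realize} contains three further results on such SFTs, which \cite{zinoviadis} proves for the vertical direction and announces in general.

\begin{corollary}\label{c:extreme}
Let $\ell$ be a computable direction. The 2D SFTs $X$ with $\NE(X)=\{\ell\}$ include an aperiodic one, no algorithm separates them from the empty SFTs, and they meet the Medvedev degree of every non-empty effectively closed set.
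\end{corollary}

The proof in \cite{zinoviadis}, also outlined in the survey \cite{torma}, combines two ideas. The first is Hochman's: if every system of an infinite sequence simulates the next one slowly while making it drift sideways, then a single non-expansive direction survives, and the drifts are its digits. The second is the \dfn{fixed-point method} of G\'acs \cite{gacs} and of Durand, Romashchenko and Shen \cite{drs}, which has recently been packaged as a criterion for soficity \cite{cgpv}. It enforces such a sequence by finitely many rules. Every level runs a universal machine on a program that describes the next level, including this very program. Much of \cite{zinoviadis} is devoted to making that mechanism reversible.

We keep Hochman's idea, and we keep from \cite{zinoviadis} the tree of simulations out of which an algorithm prunes the unwanted digits. What we replace is the fixed-point method. Each of our levels is a row of identical processors that execute a periodic word over fourteen instructions, without branching. One instruction applies a ternary operation $f$, which is \emph{left unspecified while all the words are being written}. A level imitates the $f$-instruction of the next level by using its own, so it only has to compute which instruction is due. One ordinary polynomial-time Turing machine does this for all levels, and at the very end we let $f$ be the local rule of that machine.

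As a result, no machine interprets or reads a program, none has to be reversible, and no level checks that a program has been handed on correctly. The systems of inequalities of \cite{zinoviadis} shrink to the fact that $3^n$ outgrows every polynomial, and directions are encoded by a plain positional expansion.

The other ingredients are known. Addresses, clocks and colonies come from \cite{gacs}. Gates of the form ``add a function of some cells to another cell'' are Toffoli's \cite{toffoli}. Uncomputing, and erasing an input by means of the inverse function, are Bennett's \cite{bennett} and are also used in \cite{zinoviadis}. The circuit of a Turing machine is the classical tableau \cite{ladner}. Our instructions are close to the partial shifts and symbol permutations studied by Salo \cite{salo}. Circuits also drive the self-simulating quantum automaton of \cite{dst}, which is however obtained as a fixed point.

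Section~\ref{s:prelim} contains the definitions and the necessity half of Theorem~\ref{t:main}, and Section~\ref{s:simul} the effect of a simulation on directions. Sections~\ref{s:language} and~\ref{s:simulator} build one level, and Section~\ref{s:hierarchy} stacks the levels. Section~\ref{s:directions} proves the results stated above.

\section{Preliminaries}\label{s:prelim}

\subsection{Basic definitions}

Let $\A$ be a finite alphabet. For a \dfn{configuration} $y\in\A^{\Z^2}$ and $q\in\Z^2$, let $\sigma^qy=y(q+\cdot)$. We write $y^t=y(\cdot,t)$ for the row at height $t$, and $\sigma$ for the left shift of rows. A \dfn{subshift} is a closed, shift-invariant set of configurations. It is \dfn{aperiodic} if $\sigma^qy\neq y$ for all its elements $y$ and all $q\neq0$. The set of positions where $y$ and $y'$ differ is denoted by $\Delta(y,y')$.

A \dfn{direction} is a line through the origin. We identify the line through $(i,t)$ with $i/t\in\PP=\R\cup\{\infty\}$, so that $0$ is vertical. A direction $\ell$ is \dfn{expansive} for $X$ if, for some $r$, any two elements of $X$ that agree within distance $r$ of $\ell$ are equal. The other directions form $\NE(X)$. A finite union of SFTs $X_k$ over disjoint alphabets is an SFT, and its set of non-expansive directions is $\bigcup_k\NE(X_k)$.

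A set $E\subseteq\PP$ is \dfn{effectively closed} if some algorithm lists open arcs with rational endpoints whose union is $\PP\setminus E$. A singleton $\{\ell\}$ is effectively closed if and only if $\ell$ is computable, since by compactness finitely many listed arcs locate $\ell$ to any given precision. A set $Z\subseteq\{0,1\}^\N$ is effectively closed if it consists of the sequences with no prefix in some algorithmically listed set of words. Two sets are \dfn{Medvedev equivalent} if each is mapped into the other by a computable map.

\subsection{Expansiveness}

The following facts go back to \cite{boylelind}. We include their short proof.

\begin{lemma}\label{l:halfplane}
For a subshift $X$ and a direction $\ell$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\ell\in\NE(X)$;
\item[(b)] two elements of $X$ differ at the origin and agree on an open half-plane bounded by $\ell$;
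\item[(c)] two distinct elements of $X$ agree on a half-plane whose boundary is parallel to $\ell$.
\end{enumerate}
If $X$ is infinite, in particular if it is non-empty and aperiodic, then $\NE(X)\ne\emptyset$.
\end{lemma}

\begin{proof}
Clearly (b) implies (c), and (c) implies (a) by shifting. Assume (a), and let $v$ be a unit normal to $\ell$. For each integer $r\ge1$ take $y_r\ne y'_r$ that agree within distance $r$ of $\ell$. Let $\rho_r\ge r$ be the infimum of $|q\cdot v|$ over $\Delta(y_r,y'_r)$, and take $q_r$ in this set with $|q_r\cdot v|<\rho_r+1/r$. After passing to a subsequence and possibly negating $v$, we have $q_r\cdot v>0$ and the pairs $(\sigma^{q_r}y_r,\sigma^{q_r}y'_r)$ converge. If $q\cdot v<0$, then $0<(q_r+q)\cdot v<\rho_r$ for large $r$. Hence the limit pair satisfies (b).

If $X$ is infinite, take instead $y_r\neq y_r'$ that agree on the disc of radius $r$, and let $q_r\in\Delta(y_r,y'_r)$ have least norm. Along a subsequence, $q_r/|q_r|$ tends to some $v$ and the shifted pairs converge. If $q\cdot v<0$, then $|q_r+q|<|q_r|$ for large $r$, so (b) holds for the line normal to $v$.
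\end{proof}

\begin{lemma}\label{l:necessary}
If $X$ is a 2D SFT, then $\NE(X)$ is effectively closed, and in particular closed.
\end{lemma}

\begin{proof}
Call a finite set $D\subset\Z^2\setminus\{0\}$ \emph{coding} if any two elements of $X$ that agree on $D$ agree at the origin. By compactness, this happens if and only if, for some square containing $D\cup\{0\}$, the same implication holds for all colourings of the square that avoid the forbidden patterns. So the coding sets can be listed. By Lemma~\ref{l:halfplane}(b) and compactness, $\ell$ is expansive if and only if both open half-planes bounded by $\ell$ contain a coding set. For each pair of coding sets, the directions that strictly separate them form a finite union of rational open arcs, which we can compute and list.
\end{proof}

\subsection{Cellular automata}

Let $P,Q\colon\A^\Z\to\A^\Z$ be cellular automata of radius $1$, that is, maps that compute each letter from the three nearest ones by a fixed rule. Neither is assumed to be invertible. For rows $y,y'$, write
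\[y\to y'\quad\text{if}\quad y'=P(y)\ \text{ and }\ y=Q(y').\]
A \dfn{chain} of $h$ steps is a sequence $y^0\to\dots\to y^h$. The bi-infinite chains form an SFT $\Omega(P,Q)$. By compactness, it is non-empty if there are arbitrarily long chains.

\begin{lemma}\label{l:cone}
$\NE(\Omega(P,Q))\subseteq[-1,1]$.
\end{lemma}

\begin{proof}
If two configurations differ at $(i,t)$, then they differ somewhere in $\{i-1,i,i+1\}\times\{t-1\}$, because of $P$, and somewhere in $\{i-1,i,i+1\}\times\{t+1\}$, because of $Q$. So they differ along a bi-infinite path with steps in $\{-1,0,1\}\times\{1\}$. Such a path enters every half-plane whose boundary has direction outside $[-1,1]$. Apply Lemma~\ref{l:halfplane}(c).
\end{proof}

\section{Simulation}\label{s:simul}

A subshift has \dfn{$(S,T)$-coordinates} if each letter carries an \dfn{address} in $\Z/S\Z$ and a \dfn{clock} in $\Z/T\Z$, and in every configuration this pair increases by $(1,0)$ with each step to the right and by $(0,1)$ with each step up. Given integers $S,K\ge1$ and $d$, put
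\[M=S\begin{pmatrix}1&d\\0&K\end{pmatrix}.\]
We say that $X$ \dfn{$(S,K,d)$-simulates} $Y$ if $X$ has $(S,KS)$-coordinates and there is a homeomorphism $\Psi$ from $Y$ onto the set of elements of $X$ with coordinates $(0,0)$ at the origin, such that $\Psi\sigma^q=\sigma^{Mq}\Psi$ for all $q\in\Z^2$.

\begin{lemma}\label{l:simul}
If $X$ $(S,K,d)$-simulates $Y$, then $\NE(X)=(d+\NE(Y))/K$. Moreover, every period of an element of $X$ has the form $Mq$, where $q$ is a period of an element of $Y$.
\end{lemma}

\begin{proof}
Two elements of $X$ that agree somewhere have the same coordinates everywhere, so after a common shift they are $\Psi y$ and $\Psi y'$ for some $y,y'\in Y$. By uniform continuity and equivariance, each letter of $\Psi y$ depends only on the letters $y(q)$ with $Mq$ at bounded distance from it, and $y(q)$ depends only on the letters of $\Psi y$ at bounded distance from $Mq$. Hence each of the sets $\Delta(\Psi y,\Psi y')$ and $M\Delta(y,y')$ lies in a bounded neighbourhood of the other. Lemma~\ref{l:halfplane}(c) gives $\NE(X)=M\NE(Y)$, and $M$ acts on directions by $s\mapsto(d+s)/K$.

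A period of $\Psi y$ preserves the coordinates, so it lies in $S\Z\times KS\Z=M\Z^2$. If it equals $Mq$, then $\sigma^qy=y$ by injectivity of $\Psi$.
\end{proof}

\section{The programming language}\label{s:language}

\subsection{Circuits}

We use eight \dfn{operation symbols},
\[\op{zero},\quad\op{one},\quad\op{start},\quad\op{copy},\quad\op{bit},\quad\op{add},\quad\op{mult},\quad\op{next}.\]
An \dfn{interpretation} consists of a finite field $\Gamma$ of characteristic $2$, an element $\gamma_0\in\Gamma$ and a map $f\colon\Gamma^3\to\Gamma$. The symbols then stand for the maps that send $(r_1,r_2,r_3)\in\Gamma^3$, respectively, to
\[0,\quad1,\quad\gamma_0,\quad r_1,\quad\mathbf 1_{r_1\neq0},\quad r_1+r_2,\quad r_1r_2,\quad f(r_1,r_2,r_3).\]

A \dfn{circuit of width $m\geq1$} has $3m$ inputs and a list of gates, the last $m$ of which are its outputs. A gate consists of an operation symbol and three arguments, each an input or an earlier gate. A circuit is thus only a wiring diagram. Under an interpretation it computes a map $(\Gamma^m)^3\to\Gamma^m$, hence a cellular automaton of radius $1$ over $\Gamma^m$, which we denote by the same letter.

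\subsection{Programs}

A \dfn{state} gives to every cell $i\in\Z$ its \dfn{data} $(x,r_1,r_2,r_3)\in\Gamma^4$, made of a \dfn{tape} letter $x$ and three \dfn{registers}. For a given $S$, the cells in $S\Z$ are \dfn{active}. There are fourteen \dfn{instructions}:
\begin{itemize}
\item $\op{Left}$ and $\op{Right}$ shift the whole tape by one cell. The registers stay in place.
\item $\op{Load}_k$, for $k=1,2,3$, adds $x$ to $r_k$ in every active cell.
\item $\op{Write}_g$, for an operation symbol $g$, adds $g(r_1,r_2,r_3)$ to $x$ in every active cell. We write $\op{Wait}$ for $\op{Write}_{\op{zero}}$.
\item $\op{Clear}$ sets to $0$ the registers of all cells and the tape letters of the active cells.
\end{itemize}
The \dfn{reverse} $\bar\iota$ of an instruction $\iota$ is $\iota$ itself, except that $\op{Left}$ and $\op{Right}$ are exchanged. A step of $\iota$ from a state $c$ to a state $c'$ is \dfn{legal} if
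\begin{equation}\label{e:legal}
c'=\iota(c)\quad\text{and}\quad c=\bar\iota(c').
\end{equation}
For $\iota\neq\op{Clear}$ the second equation follows from the first, since the characteristic is $2$. A step of $\op{Clear}$ is legal exactly when it changes nothing, so this instruction serves as a test.

A \dfn{program} is a word $w=w[0]\cdots w[T-1]$ of instructions, executed from left to right. Under an interpretation it defines an SFT $X(S,w)$. Its letters consist of $(S,T)$-coordinates and data. Besides the rule for coordinates, we require that every row with clock $t$ lead to the next row by a legal step of $w[t]$, the active cells being those of address $0$. A \dfn{strip} of $h$ steps is a sequence of $h+1$ rows that obey these rules.

\section{The simulator}\label{s:simulator}

Let $P$ and $Q$ be circuits of width $m$, with at most $S-2m$ gates each. Let $K=243S$ and $T=KS$, and let $d$ be an integer with $|d|<K/2$. We write a program that simulates $\Omega(P,Q)$. Its text will not depend on the interpretation.

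\subsection{Assignments}

For $|a|<2S$, the \dfn{slot}
\[\langle a,\iota\rangle=\op{Left}^a\ \iota\ \op{Right}^a\ \op{Wait}^{4S-2|a|-1}\]
has length $4S$, where a negative power of a shift means a power of its reverse. It makes each active cell $jS$ perform $\iota$ with the tape letter of cell $jS+a$ in place of its own. Suppose that none of $a_1,a_2,a_3$ is congruent to $a$ modulo $S$. The \dfn{assignment} $x_a\mathrel{+}=g(x_{a_1},x_{a_2},x_{a_3})$ is the word of seven slots
\[B\ \langle a,\op{Write}_g\rangle\ B,\qquad\text{where}\quad B=\langle a_1,\op{Load}_1\rangle\langle a_2,\op{Load}_2\rangle\langle a_3,\op{Load}_3\rangle.\]
Started with zero registers, it adds $g(x_{jS+a_1},x_{jS+a_2},x_{jS+a_3})$ to $x_{jS+a}$ for all $j$ at once. The arguments are not modified, so the second $B$ returns the registers to zero.

\subsection{Computing the simulated rule}

The $j$-th \dfn{colony} consists of the cells $jS,\dots,jS+S-1$. Its first $m$ tape letters are its \dfn{first field}, and the next $m$ its \dfn{second field}. For $y,y'\in(\Gamma^m)^\Z$, let $[y,y']$ be the state whose $j$-th colony holds $y_j$ and $y'_j$ in these fields, all other tape letters and all registers being $0$.

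Give the $k$-th gate of $P$ (counting from $0$) the position $2m+k<S$. Give the inputs the positions $\{-S,0,S\}+\{0,\dots,m-1\}$, which are the first fields of three consecutive colonies. The word $\op{Forward}$ consists of:
\begin{enumerate}
\item for each gate in order, the assignment that adds to its position its operation, applied to the positions of its arguments;
\item $m$ assignments with the symbol $\op{copy}$, which add the outputs to the second field;
\item the assignments of the first part, in reverse order.
\end{enumerate}
The first part evaluates the circuit. The third part erases the gates again, since the arguments of each gate still hold their values when its turn comes. Define $\op{Backward}$ in the same way from $Q$, with the two fields exchanged. Then
\[\op{Forward}\colon[y,y']\mapsto[y,y'+P(y)],\qquad\op{Backward}\colon[y,y']\mapsto[y+Q(y'),y'].\]
Finally, let $\op{Check}=\langle m,\op{Clear}\rangle\langle m+1,\op{Clear}\rangle\cdots\langle S-1,\op{Clear}\rangle$. The whole program is
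\begin{equation}\label{e:program}
w(P,Q,S,d)=\op{Check}\ \ \op{Forward}\ \ \op{Backward}\ \ \op{Right}^{dS-m},
\end{equation}
padded with $\op{Wait}$ to length $T$. There is enough room: $\op{Forward}$ and $\op{Backward}$ have at most $2S$ assignments each, so there are at most $29S$ slots, and $116S^2+|dS-m|\le243S^2=T$.

\begin{lemma}\label{l:simulator}
Let $w=w(P,Q,S,d)$. Under every interpretation, $X(S,w)$ $(S,K,d)$-simulates $\Omega(P,Q)$. If $(P,Q)$ has a chain of $h$ steps, then $X(S,w)$ has a strip of $hT$ steps.
\end{lemma}

\begin{proof}
The word $\op{Check}$ runs legally exactly from the states $[y,0]$, and leaves them unchanged. The rest of $w$ contains no $\op{Clear}$, so it always runs legally. After $\op{Backward}$ the state is $[y+Q(P(y)),P(y)]$. The final shift moves the second field of colony $j$ onto the first field of colony $j+d$. It moves the first field onto the last $m$ cells of colony $j+d-1$, which lie outside the first field because $S\ge2m$. So the final state has the form $[\,\cdot\,,0]$ if and only if $Q(P(y))=y$, and it is then $[\sigma^{-d}P(y),0]$. As $P$ and $Q$ commute with $\sigma$, we get, for all rows $y,y'$ and all $t$,
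\[w\text{ leads legally from }[\sigma^{-dt}y,0]\text{ to }[\sigma^{-d(t+1)}y',0]\quad\Longleftrightarrow\quad y\to y'.\]
This proves the claim about chains. It also shows that for $y\in\Omega(P,Q)$ there is a unique $\Psi y\in X(S,w)$ with coordinates $(0,0)$ at the origin and data $[\sigma^{-dt}y^t,0]$ in row $tT$, for all $t$. Every element with these coordinates is of this form, because each of its rows $tT$ passes $\op{Check}$. The map $\Psi$ is continuous and injective, hence a homeomorphism onto its image. It stores $y(q)$ in the field that begins at $Mq$, so $\Psi\sigma^q=\sigma^{Mq}\Psi$.
\end{proof}

\section{Infinite hierarchies}\label{s:hierarchy}

For $n\ge1$, put
\[S_n=27^n,\qquad K_n=243S_n,\qquad T_n=K_nS_n,\qquad\B_n=\{d\in\Z:|d|<K_n/2\}\times\{0,1\}.\]
A \dfn{name} of \dfn{level} $n$ is a sequence $u=(p;\beta_{p+1},\dots,\beta_n)$ with $p\le n$ and $\beta_k=(d_k,z_k)\in\B_k$. It can be written with $O(n^2)$ bits. Its \dfn{root} is the name $(p;)$ of level $p$, and its \dfn{children} are the names $u\beta$ with $\beta\in\B_{n+1}$. Throughout this section we fix a set of \dfn{accepted} names, decidable in time polynomial in the level.

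We want the system attached to $u$ to simulate the disjoint union of those attached to its accepted children. We define first the circuits and programs of all names, then a Turing machine, then the interpretation, and last the root. Each of these uses only the earlier ones.

\subsection{The circuits}

Let $u$ have level $n$. A \dfn{label} for $u$ is a triple $(\beta,i,t)\in\B_{n+1}\times\Z/S_{n+1}\Z\times\Z/T_{n+1}\Z$ such that $u\beta$ is accepted. We write such triples in binary, preceded by $01$, as words of a length $b=O(n)$ that depends only on $n$. Thus $0^b$ and $1^b$ are not labels. Let $m=b+4$. We regard a letter of $\Gamma^m$ as a \dfn{label part} in $\Gamma^b$ followed by data in $\Gamma^4$.

An \dfn{action} is an instruction together with a bit saying whether the cell is active. Each of the $28$ actions $\alpha$ gives the new data $\alpha(c_{-1},c_0,c_1)$ of a cell from the data of the three nearest cells. By the definition of the instructions, \emph{it does so by fixed formulas in the operation symbols}, the same for all interpretations. For example, an active $\op{Write}_{\op{next}}$ takes one $\op{next}$ gate and one $\op{add}$ gate. This observation takes the place of the fixed point.

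The circuit $P_u$ has width $m$, so its inputs are a left, a middle and a right letter. It consists of two parts.
\begin{enumerate}
\item A square array of $3^n\times3^n$ gates, with rows and columns numbered from $0$. Row $0$ contains, in this order: $\op{start}$; constants that spell a self-delimiting binary code of the pair $(u,+)$; the operation $\op{bit}$ applied to each entry of the label part of the \emph{middle} letter; and zeros. Every other gate applies $\op{next}$ to the three nearest gates of the preceding row. At the sides, an extra $\op{zero}$ gate stands in for the missing one.
\item In the last row, call $\mu$ the gates in columns $1,\dots,b$, and $(e_\alpha)$ the $28$ gates that follow, indexed by the actions. The output has label part $\mu$ and data
\[\sum_\alpha e_\alpha\cdot\alpha(c_{-1},c_0,c_1),\]
where $c_{-1},c_0,c_1$ are the data of the three input letters. This part has $O(n)$ gates.
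\end{enumerate}
The circuit $Q_u$ is the same, with $(u,-)$ and the label part of the \emph{right} letter in row $0$.

There is an absolute constant $n_0$ such that, for $n\ge n_0$, all these words fit in a row of the array and the number $9^n+O(n)$ of gates is at most $S_n-2m$. From now on all names have $p\ge n_0$. For a name $u$ of level $n$ that is not a root, we define
\[w_u=w(P_u,Q_u,S_n,d_n).\]

\subsection{The machine}

We define a function $F$ of a name $u$, a sign and a word $\lambda\in\{0,1\}^b$. Its value is a word of $b$ bits followed by an action, the latter written as $28$ bits of which exactly one is $1$. On labels,
\begin{align*}
F\bigl(u,+,(\beta,i,t)\bigr)&=\bigl((\beta,i,t+1),\ (w_{u\beta}[t],\mathbf 1_{i=0})\bigr),\\
F\bigl(u,-,(\beta,i+1,t+1)\bigr)&=\bigl((\beta,i,t),\ (\overline{w_{u\beta}[t]},\mathbf 1_{i=0})\bigr).
\end{align*}
If $\lambda$ is not a label, then $F(u,+,\lambda)=(0^b,(\op{Wait},0))$ and $F(u,-,\lambda)=(1^b,(\op{Wait},0))$.

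\begin{lemma}\label{l:poly}
$F$ is computable in time polynomial in the level $n$ of $u$.
\end{lemma}

\begin{proof}
Labels are recognized in polynomial time by the assumption on accepted names. It remains to find the single letter $w_{u\beta}[t]$ of an exponentially long word. The lengths of the parts of \eqref{e:program} are explicit, so comparisons tell in which part $t$ lies. This settles the final shift and the padding. Elsewhere, division by $4S_{n+1}$ gives the number of the slot and the place in it, which settles $\op{Check}$. In $\op{Forward}$ and $\op{Backward}$, a further division by $7$ gives the number of the assignment. That assignment either copies an output or is determined by one gate, whose number we know. For a gate of the array, division by $3^{n+1}$ gives its row and column, hence its symbol and arguments; in row $0$ we also consult the code of $u\beta$. The other $O(n)$ gates can be listed in full. All the integers involved have $O(n)$ bits.
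\end{proof}

Let $\M$ be a deterministic one-tape Turing machine that computes $F$ in time polynomial in $n$. We take $0$ as its blank symbol, which is harmless because the code of $(u,\pm)$ is self-delimiting and determines $b$. We may assume that $\M$ starts and halts on cell $0$, never moves to the left of it, and has its input and output written from cell $1$ on.

We can now \emph{fix the interpretation}. Choose a field $\Gamma$ of characteristic $2$ large enough to identify the tape symbols of $\M$ and its pairs (state, tape symbol) with distinct elements, the symbols $0$ and $1$ being the zero and the unit. Let $\gamma_0$ be the pair (initial state, $0$). Let $f$ be the rule that gives an entry of the space-time diagram of $\M$ from the three nearest entries of the preceding row. It leaves a halted machine unchanged, and is arbitrary on triples that do not occur.

\subsection{Satisfying the inequality}

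The machine $\M$ receives $p$ as part of its input, and its running time is bounded by a polynomial in $n$ alone. So we can fix $p\ge n_0$ such that, for all $n\ge p$,
\begin{equation}\label{e:time}
\M\text{ halts in fewer than }3^n-1\text{ steps on all inputs }(u,\pm,\lambda)\text{ with $u$ of level }n.
\end{equation}
From now on all names have root $(p;)$. For $u$ of level $n$, let
\[X_u=X(S_n,w_u)\quad(\text{if }n>p),\qquad Y_u=\Omega(P_u,Q_u).\]
If $u\beta$ is accepted, we attach $\beta$ to the coordinates of the letters of $X_{u\beta}$. They then consist of a label for $u$ and data, so they are letters of $\Gamma^m$.

\begin{lemma}\label{l:union}
$Y_u$ is the disjoint union of the $X_{u\beta}$ over the accepted children $u\beta$ of $u$. Every strip of such an $X_{u\beta}$ is a chain for $(P_u,Q_u)$.
\end{lemma}

\begin{proof}
Whatever the inputs are, the $\op{bit}$ gates produce a binary word $\lambda$, so row $0$ of the array is the initial configuration of $\M$ on $(u,\pm,\lambda)$. By \eqref{e:time}, the last row displays $F(u,\pm,\lambda)$. Hence the circuit outputs the word given by $F$, and applies to the data the action given by $F$.

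In an element of $Y_u$, every label part is an output of $P_u$, hence a label or $0^b$. It is also an output of $Q_u$, hence a label or $1^b$. So it is a label. The equations for the label parts now say that $\beta$ is preserved, and that $(i,t)$ increases by $(0,1)$ under the step $(0,1)$ and by $(1,1)$ under the step $(1,1)$. These steps generate $\Z^2$, so $\beta$ is constant and the pairs $(i,t)$ are $(S_{n+1},T_{n+1})$-coordinates. Conversely, any rows labelled in this way satisfy the equations for the label parts. For such rows, the two equations for the data are exactly \eqref{e:legal} with $\iota=w_{u\beta}[t]$. Both claims follow.
\end{proof}

Call a name \dfn{good} if all its prefixes other than the root, itself included, are accepted. A \dfn{branch} is an infinite sequence $(\beta_n)_{n>p}$ such that all the names $u_n=(p;\beta_{p+1},\dots,\beta_n)$ are good. For $u$ of level $n$, let
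\[\phi_u(s)=\sum_{k=p+1}^n\frac{d_k}{K_{p+1}\cdots K_k}+\frac{s}{K_{p+1}\cdots K_n}.\]

\begin{proposition}\label{p:hierarchy}
Let $X=Y_{(p;)}$.
\begin{enumerate}
\item For each $n\ge p$, $\NE(X)$ is the union of the sets $\phi_u(\NE(Y_u))$ over the good names $u$ of level $n$.
\item Every $Y_u$ is aperiodic.
\item Along a branch, every $Y_{u_n}$ is non-empty.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{l:simulator}, $X_u$ $(S_n,K_n,d_n)$-simulates $Y_u$ when $u$ has level $n>p$. The first claim follows by induction from Lemmas~\ref{l:simul} and~\ref{l:union}. By the same lemmas, if $u$ has level $n$, then a period of an element of $Y_u$ is divisible by $S_{n+1}\cdots S_k$ for every $k>n$, so it is $0$.

For the last claim, take $k>n$. The system $X_{u_k}$ has a strip of one step, since $\op{Wait}$ is legal for all data. This strip is a chain for $(P_{u_{k-1}},Q_{u_{k-1}})$. Applying Lemmas~\ref{l:simulator} and~\ref{l:union} alternately, we obtain a chain of $T_{n+1}\cdots T_{k-1}$ steps for $(P_{u_n},Q_{u_n})$. As $k$ is arbitrary, $Y_{u_n}\ne\emptyset$.
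\end{proof}

\section{Expansive directions}\label{s:directions}

\subsection{Directive encoding}

We first prove Theorem~\ref{t:realize} for $E\subseteq[-\frac12,\frac12]$. Take an algorithm that lists rational open intervals with union $\R\setminus E$, and one that lists the forbidden prefixes of $Z$. For $u$ of level $n$, let $J_u=\phi_u([-1,1])$. This interval has length $2/(K_{p+1}\cdots K_n)$, and it contains $\phi_u(\NE(Y_u))$ by Lemma~\ref{l:cone}. We declare $u$ accepted unless, within $n$ steps, the first algorithm lists an interval that contains $J_u$ or the second lists a prefix of $z_{p+1}\cdots z_n$.

This definition applies to names with any root and is decidable in time polynomial in $n$. Section~\ref{s:hierarchy} therefore provides a root and an aperiodic SFT $X=Y_{(p;)}$. The machine $\M$ and a polynomial bounding its running time can be written down from the two algorithms. Hence $p$ and the forbidden patterns of $X$ can be computed from them.

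Every $\theta\in[-\frac12,\frac12]$ has \dfn{digits} $(d_n)_{n>p}$, defined as follows. Put $s_p=\theta$. Since $K_n$ is odd, there is an integer $d_n$ with $|d_n|<K_n/2$ such that $s_n=K_ns_{n-1}-d_n$ lies in $[-\frac12,\frac12]$. A name $u$ of level $n$ with these digits satisfies $\theta=\phi_u(s_n)\in J_u$. Consequently, the digits of any $\theta\in E$, paired with the bits of any element of $Z$, form a branch.

\subsection{Realization}

Let $\theta\in\NE(X)$. By Proposition~\ref{p:hierarchy}, at every level there is a good name $u$ with $\theta\in J_u$. If $\theta$ were not in $E$, it would lie in a listed open interval. For large $n$, this interval is listed within $n$ steps and contains $J_u$, so $u$ would not be accepted. Hence $\NE(X)\subseteq E$.

Conversely, let $\theta\in E$ and $Z\ne\emptyset$, and take a branch with the digits of $\theta$. Each $Y_{u_n}$ is non-empty and aperiodic, so it has a non-expansive direction by Lemma~\ref{l:halfplane}. By Proposition~\ref{p:hierarchy}, $\NE(X)$ meets every $J_{u_n}$. These intervals contain $\theta$ and their lengths tend to $0$. Since $\NE(X)$ is closed, $\theta\in\NE(X)$. This proves the first item of Theorem~\ref{t:realize}.

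\subsection{Computational degrees}

This subsection is not needed for Theorem~\ref{t:main}. From an element of $X$ we can compute a branch: read the label at the origin, shift so that the coordinates there become $(0,0)$, read an element of $Y_{u_{p+1}}$ in the first fields, and repeat. The bits of a branch have no listed prefix, so they form an element of $Z$. This proves the second item of Theorem~\ref{t:realize} and half of the third.

Now let $E=\{\theta\}$. Then $\theta$ is computable, and it has a computable sequence of digits: we calculate exactly if $\theta$ is rational, and otherwise there are no ties in the rounding. So every element of $Z$ computes a branch, and it remains to compute an element of $X$ from a branch.

Let $\tau_n$ be the substitution that sends a letter of $Y_{u_n}$ to the colony that stores it in $X_{u_n}$ at clock $0$. By the construction of $\Psi$, it maps rows of elements of $Y_{u_n}$ to rows of elements of $Y_{u_{n-1}}$. A colony has odd length $S_n>2m$, so its middle letter $\eta_n$ has zero data and does not depend on the stored letter. Hence the word $W_n=\tau_{p+1}\cdots\tau_{n-1}(\eta_n)$ is the central part of $W_{n+1}$. Centred at $0$, these words converge to a row that is computable from the branch. Since $Y_{u_n}\neq\emptyset$, the letter $\eta_n$ occurs in $Y_{u_{n-1}}$, so $W_n$ occurs in $X$. By compactness the limit is row $0$ of an element of $X$, whose other rows we compute with $P_{(p;)}$ and $Q_{(p;)}$.

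\subsection{Arbitrary sets of directions}

\begin{proof}[Proof of Theorem~\ref{t:realize}]
The six maps $s\mapsto s+k$ and $s\mapsto1/(s+k)$, with $k\in\{-1,0,1\}$, come from matrices $A\in GL_2(\Z)$, and the images of $[-\frac12,\frac12]$ under them cover $\PP$. Apply the case already proved to each effectively closed set $E_A=A^{-1}E\cap[-\frac12,\frac12]$, and replace every configuration $y$ of the resulting SFT by $y\circ A^{-1}$. This gives an aperiodic SFT whose non-expansive directions are the images under $A$ of the old ones. Let $X$ be the union of these six SFTs over disjoint alphabets. The first two items follow, since $E=\bigcup_AAE_A$. For the third, each $E_A$ is a singleton or empty, and at least one is a singleton. A piece with $E_A=\emptyset$ is empty by Lemma~\ref{l:halfplane}, and the other pieces are Medvedev equivalent to $Z$. Hence so is $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} and Corollary~\ref{c:extreme}]
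Theorem~\ref{t:main} follows from Lemma~\ref{l:necessary} and Theorem~\ref{t:realize} with $Z=\{0,1\}^\N$. (The empty set of directions is also realized by a one-point SFT.) For the corollary, take $E=\{\ell\}$. The claims on aperiodicity and degrees are immediate. Given a Turing machine, forbid the empty prefix as soon as it halts. The resulting SFT is empty if the machine halts, and satisfies $\NE(X)=\{\ell\}$ otherwise, so no algorithm separates the two cases.
\end{proof}

\section*{Conclusion and Open Questions}

The hierarchy above sustains itself because the effect of every instruction can be expressed with the operations that the instructions provide. The Turing machine then only has to keep the schedule, and never needs a description of itself.

We have not treated the universality theorem of \cite{zinoviadis}, nor its finer description of Turing degrees. The construction also does not answer two questions raised there: whether such a hierarchy can yield a minimal extremely expansive SFT, and whether it can be run by a reversible cellular automaton defined on a full shift. For the second, one would have to do without the tests on which we rely, namely $\op{Clear}$ and the consistency of the coordinates.

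\end{document}
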